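\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Mlt}{\mathrm{Mlt}}
\newcommand{\setof}[2]{\{#1\,|\,#2\}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\iv}{^{-1}}

\title[Commutants of Bol loops of order prime to $3$]
{Commutants of Bol loops of order prime to $3$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The commutant of a loop consists of those elements that commute with every
element. Kinyon, Phillips and Vojt\v{e}chovsk\'{y} proved that if $Q$ is a
finite left Bol loop of order prime to $3$, then its commutant generates an
abelian group whose order divides $|Q|$. We derive this theorem, together with
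its version for arbitrary Bol loops, from a single formula for right
translations. We also obtain a short proof that the commutant is a subloop
whenever $4$ does not divide $|Q|$. An example of order $625$ shows that the
abelian group in the theorem need not lie in the right nucleus.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $Q$ be a set with a multiplication and a neutral element $1$. For $a\in Q$,
define the \emph{translations} $L_a$ and $R_a$ by $xL_a = ax$ and $xR_a = xa$.
Maps act on the right, and so are composed from left to right. If all
translations are bijective, then $Q$ is a \emph{loop}, and the translations
generate its \emph{multiplication group} $\Mlt(Q)$. We denote by $\sbl{S}$ the
subloop generated by $S\subseteq Q$. Juxtaposition binds more tightly than a
dot, so that $x\cdot yz$ means $x(yz)$.

By a \emph{Bol loop} we always mean a left Bol loop, that is, a loop in which
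\[
x(y\cdot xz) = (x\cdot yx)z  \tag{\textsc{Bol}}
\]
holds identically. Our subject is the \emph{commutant}
\[
C(Q) = \setof{a\in Q}{L_a = R_a}
\]
of such a loop.

Although $C(Q)$ need not be a subloop, Kinyon and Phillips \cite{KP} showed that
it is one when $|Q|$ is odd. Kinyon, Phillips and Vojt\v{e}chovsk\'{y}
\cite{KPV} extended this to orders not divisible by $4$. They also proved that
the commutant elements of finite order prime to $3$ always generate an abelian
group, whose order divides $|Q|$ when $Q$ is finite. In particular, this applies
to all of $C(Q)$ when $|Q|$ is prime to $3$.

The purpose of this note is to give a simpler proof of the latter theorem. The
proof in \cite{KPV} begins with the fact that $a^2b\in C(Q)$ for $a,b\in C(Q)$,
which is obtained in \cite[Lemma 2.1]{KP} by a chain of eleven equalities.
Two further calculations \cite[Lemmas 3.2 and 3.3(i)]{KPV} give
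$R_aR_b = R_{ab}$ for commutant elements of order prime to $3$. An induction,
with three applications of (\textsc{Bol}) in its step, then extends this to
longer products \cite[Theorem 3.1]{KPV}.

We replace all of these calculations by formula \eqref{eqn:key} below. In
\S\ref{sec:trans}, two instances of the resulting relation between $R_a$ and
$R_b$ show that $R_a^3$ commutes with $R_b$; the fact about $a^2b$ is now a
by-product. In \S\ref{sec:gen}, the same formula shows that a group generated by
commuting translations $R_a$, $a\in C(Q)$, consists entirely of right
translations. The main result, Theorem \ref{thm:main}, follows at once. In
\S\ref{sec:four}, we treat odd orders and twice odd orders by one argument.

The statements of our lemmas and theorems are due to \cite{KP,KPV}, and only the
proofs are offered as new. Formula \eqref{eqn:key} comes from the standard Bol
autotopism \cite{Ro}, specialized to a commutant element. Its case $n=1$ occurs
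in elementwise form in \cite[proof of Lemma 2.5]{KPV}, and the plan of showing
that $R$ is a homomorphism and then counting cosets is also from \cite{KPV}.
Phillips \cite{Ph} has since studied further identities for commutant elements
of Bol loops; we have not compared our identities with the full text of that
paper.

We need just one basic fact about Bol loops \cite{Pf,Ro}: each element $x$
generates a cyclic group, and the \emph{left power alternative law}
\[
L_{x^n} = L_x^n  \tag{\textsc{LPA}}
\]
holds for every integer $n$. No other result on loops is assumed.

\section{Translations by commutant elements}
\label{sec:trans}

\emph{From now on}, $Q$ is a Bol loop. For $a,b\in C(Q)$ we abbreviate
\[
A = L_a = R_a, \qquad B = L_b = R_b .
\]

\begin{lemma}
\label{lem:key}
If $a\in C(Q)$, then for all $z\in Q$ and all integers $n$,
\begin{equation}
\label{eqn:key}
R_{a^n z} = A^{2n} R_z A^{-n}.
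\end{equation}
In particular, $R_{a^n} = A^n = L_{a^n}$, and so $a^n\in C(Q)$.
\end{lemma}

\begin{proof}
The instance $a(y\cdot az) = (a\cdot ya)z$ of (\textsc{Bol}) says that
$R_{zA}A = A^2R_z$. Thus $R_{zA} = A^2R_zA\iv$ for all $z$, or equivalently,
$R_{zA\iv} = A^{-2}R_zA$ for all $z$. Iterating gives \eqref{eqn:key}, since
$zA^n = a^nz$ by (\textsc{LPA}). For the last assertion, take $z=1$.
\end{proof}

\begin{lemma}
\label{lem:cubes}
If $a,b\in C(Q)$, then $A^3B = BA^3$ and $a^2b\in C(Q)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:key}, $a^mb^n = b^na^m$. Applying \eqref{eqn:key} to each side,
we get
\[
A^{2m}B^nA^{-m} = B^{2n}A^mB^{-n}.
\]
For $(m,n) = (1,-1)$ this rearranges to $B^2A^2B\iv = ABA$. The case
$(m,n) = (2,1)$ therefore reads
\[
A^4BA^{-2} = ABA ,
\]
which is $A^3B = BA^3$. Moreover, the left side of the last display is
$R_{a^2b}$ by \eqref{eqn:key}, and the right side is $L_{a\cdot ba} = L_{a^2b}$
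by (\textsc{Bol}).
\end{proof}

\section{The subloop generated by the commutant}
\label{sec:gen}

\begin{proposition}
\label{prp:group}
Let $S\subseteq C(Q)$, and suppose that the group $G = \sbl{R_a\,|\,a\in S}$ is
abelian. Then $h\mapsto R_h$ is an isomorphism of $\sbl{S}$ onto $G$. If $Q$ is
finite, then $|\sbl{S}|$ divides $|Q|$.
\end{proposition}

\begin{proof}
If $R_z\in G$ and $a\in S$, then $R_z$ commutes with $A$, and so
\eqref{eqn:key} becomes
\[
R_zA^n = R_{a^nz}.
\]
Starting from the identity map $R_1$, we see that every element of $G$ is a
right translation by an element of $\sbl{S}$. Thus $G = \setof{R_h}{h\in H}$ for
a set $H$ with $S\subseteq H\subseteq\sbl{S}$.

For $h,k\in H$, the product $R_hR_k\in G$ is a right translation taking $1$ to
$hk$. Hence $hk\in H$ and $R_hR_k = R_{hk}$. The bijection $H\to G$,
$h\mapsto R_h$, is therefore an isomorphism. So $H$ is a group, and
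$H = \sbl{S}$. Finally, the orbits of $G$ are the sets $xH$. They partition $Q$,
and each has $|H|$ elements by cancellation.
\end{proof}

We can now prove the main theorem \cite[Corollaries 3.4--3.6]{KPV}.

\begin{theorem}
\label{thm:main}
Let $Q$ be a Bol loop, and let $S$ be any set of commutant elements, each of
finite order prime to $3$. Then:
\begin{enumerate}
\item[(i)] $\sbl{S}$ is an abelian group, and $\sbl{S}\to\Mlt(Q)$,
$h\mapsto R_h$, is a homomorphism;
\item[(ii)] if $Q$ is finite, then $|\sbl{S}|$ divides $|Q|$.
\end{enumerate}
If $Q$ is finite of order prime to $3$, then these conclusions hold for
$S = C(Q)$.
\end{theorem}

\begin{proof}
For $a\in S$, the order of $A$ is prime to $3$ by (\textsc{LPA}), so $A$ is a
power of $A^3$. By Lemma \ref{lem:cubes}, $A$ commutes with $B$ for every
$b\in S$. Proposition \ref{prp:group} now gives (i) and (ii). For the last
assertion, the same proposition applied to $\{a\}$ shows that the order of each
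$a\in C(Q)$ divides $|Q|$.
\end{proof}

In a Moufang loop, commutant elements of order prime to $3$ are central. One
might hope to explain Theorem \ref{thm:main} in a similar way, by placing $S$ in
the \emph{right nucleus}
\[
N_\rho(Q) = \setof{c\in Q}{xy\cdot c = x\cdot yc\text{ for all }x,y\in Q},
\]
which is a group. Whether a finite Bol loop of order prime to $3$ can have
$C(Q)\not\subseteq N_\rho(Q)$ is asked in \cite[Problem 3.8]{KPV}. The following
example, which is not needed for our proofs, shows that it can. Its cocycle is
suggested by the cubic terms in the Baker--Campbell--Hausdorff expansion of
Glauberman's operation $(xy^2x)^{1/2}$ \cite{Gl}.

\begin{example}
Let $p$ be an odd prime. For $u,v\in\mathbb{F}_p^3$, put
\[
\omega(u,v) = u_1v_2-u_2v_1, \qquad f(u,v) = (u_3+2v_3)\,\omega(u,v).
\]
Then $Q = \mathbb{F}_p\times\mathbb{F}_p^3$ is a loop under
$(r,u)(s,v) = (r+s+f(u,v),\,u+v)$. The identity (\textsc{Bol}) amounts to
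\begin{multline*}
f(u,w)+f(v,u+w)+f(u,u+v+w) \\
= f(v,u)+f(u,u+v)+f(2u+v,w),
\end{multline*}
and it holds because both sides expand to
\[
(u_3+v_3)\,\omega(u,v) + (2u_3+v_3+2w_3)\,\omega(2u+v,w).
\]
Let $e = (0,0,1)$ and $c = (0,e)$. Since $f(u,e) = f(e,u) = 0$, we have
$c\in C(Q)$. For $x = (0,u)$ and $y = (0,v)$, the first coordinates of
$x\cdot yc$ and $xy\cdot c$ differ by $f(u,v+e)-f(u,v) = 2\omega(u,v)$. Hence
$c\notin N_\rho(Q)$. Taking $p=5$ gives the desired loop, of order $625$.

For $p=3$, the map $f$ is symmetric, and $Q$ is Zassenhaus's nonassociative
commutative Moufang loop of order $81$. Here $C(Q) = Q$, so the restriction on
orders in Theorem \ref{thm:main} cannot be dropped.
\end{example}

\section{Bol loops of order not divisible by $4$}
\label{sec:four}

The same tools recover \cite[Corollary 1.2]{KP} and \cite[Theorem 2.8]{KPV}
together.

\begin{theorem}
\label{thm:four}
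If $Q$ is a finite Bol loop and $4$ does not divide $|Q|$, then $C(Q)$ is a
subloop.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:key} and \ref{lem:cubes},
\begin{equation}
\label{eqn:squares}
c^{\pm2}\,C(Q)\subseteq C(Q) \qquad\text{for every } c\in C(Q).
\end{equation}
Fix $a,b\in C(Q)$. By Lemma \ref{lem:cubes} and Proposition \ref{prp:group},
$H = \sbl{a^3,b}$ is an abelian group of order not divisible by $4$. Its
subgroup of squares $H^2 = \sbl{a^6,b^2}$ thus has index at most $2$. By
\eqref{eqn:squares}, $H\cap C(Q)$ is a union of cosets of $H^2$, and it contains
$1$. It is therefore $H^2$ or $H$, and in either case it is a group. Hence
$a^3b\in C(Q)$, and \eqref{eqn:squares} gives $ab = a^{-2}\cdot a^3b\in C(Q)$.

Since $a\iv\in C(Q)$, the common solution $a\iv b$ of $ax = b$ and $xa = b$ also
lies in $C(Q)$. So $C(Q)$ is a subloop.
\end{proof}

\end{document}
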